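\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\QQ{\overline{\mathbb Q}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\dv}{div}
\renewcommand{\labelenumi}{\rm(\arabic{enumi})}

\title[A short proof of Kawaguchi-Silverman conjecture]
{A short proof of Kawaguchi-Silverman conjecture for rationally connected
varieties with an int-amplified endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

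\begin{document}

\begin{abstract}
We give a short proof of the theorem of Matsuzawa and Yoshikawa that, if a smooth
rationally connected variety has an int-amplified endomorphism, then each of its
surjective endomorphisms satisfies the Kawaguchi-Silverman conjecture.
The equivariant minimal model program is replaced by a discriminant argument and
the non-vanishing theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ be a surjective endomorphism of a smooth projective variety $X$ over $\QQ$.
The dynamical degree $\delta_f$ is the growth rate of divisor classes under
iteration of $f$, and the arithmetic degree $\alpha_f(x)$ is the growth rate of
heights along the orbit of a point $x$.
The Kawaguchi-Silverman conjecture \cite{ks3} predicts that the two rates agree
when the orbit is Zariski dense (cf.\ Conjecture \ref{ksc}).

A surjective endomorphism $\Phi$ of $X$ is \emph{int-amplified} if $\Phi^*H-H$ is
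ample for some ample divisor $H$.
When such a $\Phi$ exists, the usual approach to the conjecture is the equivariant
minimal model program (MMP) of Meng and Zhang \cite{meng, meng-zhang2}.
Matsuzawa and Yoshikawa obtained the following theorem in this way, after Meng and
Zhang \cite{mz} had treated dimension three.
Our purpose is to give it a simpler proof.

\begin{thm}[{\cite[Theorem 1.1]{my}}]\label{main}
Suppose that a smooth projective rationally connected variety $X$ over $\QQ$ has
an int-amplified endomorphism.
Then $\alpha_f(x)=\delta_f$ for every surjective endomorphism $f$ of $X$ and every
point $x\in X(\QQ)$ whose $f$-orbit is Zariski dense.
\end{thm}

We show directly that $X$ is of Fano type, after which the theorem is an easy
height estimate.
Call an effective divisor \emph{postcritical} if each of its components is a branch
divisor of some iterate of $\Phi$.
The proof rests on two facts.
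\begin{itemize}
\item If $A$ is ample and $G$ is postcritical, then a small multiple of $A-G$ is
an adjoint divisor. By the non-vanishing theorem, the class of $A-G$ is effective
as soon as it is pseudo-effective.
\item From a non-zero effective class, pushed forward by a suitable iterate of
$\Phi$, one can subtract a non-zero postcritical divisor and remain effective.
This comes from the discriminant of one rational function and the simple
connectedness of $X$.
\end{itemize}
Starting from an ample class and using these facts in turn, we descend through the
faces of the pseudo-effective cone until we reach $A-G\equiv0$.
Thus some postcritical divisor is ample, and this makes $X$ of Fano type.

We do not run any MMP.
Nor do we need the canonical bundle formula, abundance for numerically trivial
pairs, log canonical models, or covers by abelian varieties, all of which enter
\cite{my}.
The deepest result we quote is the non-vanishing theorem of \cite{bchm}.
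It does not concern endomorphisms, and the MMP in \cite{my} already depends on it.
Every geometric statement on int-amplified endomorphisms that we use is proved
below.

\begin{rmk}\label{earlier}
That $X$ is of Fano type is a theorem of Yoshikawa \cite[Corollary 1.4]{yos}, and
the conjecture for varieties of Fano type is due to Matsuzawa
\cite[Theorem 4.1]{ma2}. Their combination is the earlier proof closest to ours.
Yoshikawa uses the equivariant MMP to build a tower of Mori fiber spaces, and finds
an ample divisor inside the ramification divisor by climbing the tower.
He then subtracts it from a klt boundary constructed as in Fujino--Gongyo
\cite[Lemma 1.1]{fg}. We borrow this last idea in Lemma \ref{adjoint}.
What is new here is the way the ample divisor is found, namely Lemma \ref{disc} and
the descent in \S\ref{subsec:descent}.
\end{rmk}

\begin{rmk}
Meng and Zhong \cite{mzg} extend Theorem \ref{main} to $\Q$-factorial klt varieties
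that need not be rationally connected, using the equivariant MMP and toric
fibrations.
Matsumura and Zhong \cite{matz} obtain a K\"ahler version of Yoshikawa's structure
theorem from the theory of pseudo-effective tangent sheaves.
\end{rmk}

The paper is arranged as follows.
In \S\ref{sec:def}, we recall the conjecture and carry out the height estimate.
In \S\ref{sec:tools}, we state the general theorems that we quote.
The main argument is in \S\ref{sec:ram}, and Theorem \ref{main} is deduced in
\S\ref{sec:prf}.

\vspace{15pt}
{\bf Notation and Terminology.}
\begin{itemize}
\item $X$ denotes a smooth projective variety of positive dimension over $\QQ$ or
$\C$. (Theorem \ref{main} is trivial for a point.)
In \S\ref{sec:tools} and \S\ref{sec:ram} we work over $\C$.
\item We write $\sim$ for linear and $\equiv$ for numerical equivalence.
$N^1(X)$ is the lattice of numerical classes of divisors.
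The nef and pseudo-effective cones in $N^1(X)_\R=N^1(X)\otimes\R$ are $\Nef(X)$ and
$\overline{\Eff}(X)$. Both are closed and convex and contain no line.
\item $R_\psi$ is the ramification divisor of a finite surjective morphism
$\psi\colon X\to X$. We have $K_X\sim\psi^*K_X+R_\psi$ and
$R_{\psi\circ\varphi}=R_\varphi+\varphi^*R_\psi$.
\item For klt pairs see \cite{kolmor}. We say that $X$ is of \emph{Fano type} if
$-(K_X+\Delta)$ is ample for some effective $\Q$-divisor $\Delta$ with
$(X,\Delta)$ klt.
\end{itemize}

\section{Arithmetic degrees and the conjecture}\label{sec:def}

\subsection{Dynamical degrees}

We begin with a standard lemma.

\begin{lem}\label{cones}
A surjective endomorphism $\psi$ of $X$ is finite, and $\psi^*$ is an automorphism
of $N^1(X)_\R$ with inverse $\psi_*/\deg\psi$.
Both $\psi^*$ and $\psi_*$ map each of the nef, ample and pseudo-effective cones
onto itself.
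\end{lem}
\begin{proof}
Every curve on $X$ is the image of a curve. By the projection formula, $\psi^*D$ is
therefore nef, or numerically trivial, exactly when $D$ is.
Hence $\psi^*$ is bijective and maps the nef cone, and so also its interior, onto
itself. As pull-backs of ample classes are ample, $\psi$ is finite.
Finally, $\psi_*\psi^*=\deg\psi$, and both $\psi^*$ and $\psi_*$ preserve
effectivity.
\end{proof}

\begin{defn}
The \emph{dynamical degree} $\delta_f$ of a surjective endomorphism $f$ of $X$ is
the spectral radius of $f^*$ on $N^1(X)_\R$.
\end{defn}

\subsection{Arithmetic degrees}

Let $X$ and $f$ be defined over $\QQ$.
We use the functoriality of Weil heights and Northcott's finiteness theorem, for
which see \cite[Theorem B.3.2]{hs}.

\begin{defn}
Let $h_H$ be a Weil height for an ample divisor $H$.
The \emph{arithmetic degree} of $x\in X(\QQ)$ is
\[
\alpha_f(x)=\lim_{n\to\infty}\max\{1,h_H(f^n(x))\}^{1/n}.
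\]
The limit exists by \cite[Theorem 3]{ks1}, and it does not depend on $H$ or $h_H$
by \cite[Proposition 12]{ks3}.
\end{defn}

\begin{conj}[KSC, {\cite[Conjecture 6]{ks3}}]\label{ksc}
If the $f$-orbit of $x\in X(\QQ)$ is Zariski dense, then $\alpha_f(x)=\delta_f$.
\end{conj}

The arithmetic part of the proof is the following criterion of Matsuzawa.
We include a proof for completeness.

\begin{prop}[{cf.\ \cite[Theorem 4.1]{ma2}}]\label{height}
Assume that $\Pic(X)=N^1(X)$ and that $\Nef(X)$ is generated by finitely many base
point free divisors. Then KSC holds for every surjective endomorphism $f$ of $X$.
\end{prop}
\begin{proof}
Choose base point free generators $L_1,\dots,L_r$ of the extremal rays of
$\Nef(X)$. By Lemma \ref{cones}, $f^*$ permutes these rays, so some iterate $g=f^m$
satisfies $g^*L_i\equiv q_iL_i$ for all $i$.
Each $q_i$ is a positive rational eigenvalue of an integer matrix, hence a positive
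integer, and $g^*L_i\sim q_iL_i$.
Let $q=q_1$ be the largest of them. The $L_i$ span $N^1(X)_\R$, so $q=\delta_f^m$.

Let $\varphi_i\colon X\to\P^{N_i}$ be the morphism given by $|L_i|$, and let
$h_i\geq0$ be the pull-back of the standard height by $\varphi_i$.
There is a constant $C\geq0$ such that
\[
|h_i\circ g-q_ih_i|\leq C\qquad(1\leq i\leq r).
\]
The divisor $H=\sum L_i$ lies in the interior of $\Nef(X)$, so it is ample, and we
take $h_H=\sum h_i$.
For every $x\in X(\QQ)$ we get $h_H(g^n(x))\leq q^n(h_H(x)+nrC)$, and therefore
$1\leq\alpha_f(x)^m\leq q$. This settles the case $q=1$.

Suppose that $q>1$ and that the $f$-orbit of $x$ is dense.
Since $\varphi_1$ is not constant, the points $\varphi_1(f^k(x))$ form an infinite
set, and they are all defined over one number field.
By Northcott's theorem, there is a $k$ with $c:=h_1(f^k(x))-C/(q-1)>0$.
Iterating the inequality
\[
h_1\circ g-\frac{C}{q-1}\geq q\Bigl(h_1-\frac{C}{q-1}\Bigr)
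\]
gives $h_H(f^{k+mn}(x))\geq cq^n$ for all $n\geq0$. Thus $\alpha_f(x)^m\geq q$.
\end{proof}

\section{Results from birational geometry}\label{sec:tools}

Here we list the geometric results that will be used without proof.
None of them involves an endomorphism.

\begin{thm}\label{classical}\
\begin{enumerate}
\item\label{rc} If $X$ is rationally connected, then it is simply connected.
\item\label{pic} If $X$ is simply connected, then $H^1(X,\OO_X)=0$ and
$\Pic(X)=N^1(X)$.
\item\label{purity} A finite surjective morphism from a normal variety to $X$ is
\'etale if it is unramified over the generic point of every prime divisor of $X$.
\item\label{integrable} Let $B$ be an effective divisor on $X$ and
$c\in\Q_{>0}$. The pair $(X,cB)$ is klt if and only if $|g|^{-2c}$ is locally
integrable for every local equation $g$ of $B$.
\end{enumerate}
\end{thm}
\begin{proof}
For (\ref{rc}) see \cite[Corollary 4.18]{deb}.
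In (\ref{pic}), $H_1(X,\Z)=0$ implies that $H^1(X,\OO_X)=0$ and that $H^2(X,\Z)$ is
torsion free. So $c_1$ embeds $\Pic(X)$ in a torsion free group, whereas $c_1$ of a
numerically trivial divisor is torsion.
Statement (\ref{purity}) is the purity of the branch locus
\cite[Expos\'e X, 3.1]{sga1}, and (\ref{integrable}) is
\cite[Proposition 3.20]{kol}.
\end{proof}

\begin{thm}[Non-vanishing]\label{nonvan}
Let $\Delta$ be an effective $\R$-divisor with $(X,\Delta)$ klt, and let $A$ be an
ample $\R$-divisor.
If $K_X+\Delta+A$ is pseudo-effective, then it is numerically equivalent to an
effective $\R$-divisor.
\end{thm}
\begin{proof}
Replace $A$ by an equivalent combination of general very ample divisors with small
positive coefficients. Then $(X,\Delta+A)$ is klt with big boundary, and
\cite[Theorem D]{bchm} applies.
\end{proof}

\begin{thm}[Cone and base point free theorems]\label{conebpf}
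If $X$ is of Fano type, then $\Nef(X)$ is generated by finitely many base point
free divisors.
\end{thm}
\begin{proof}
The cone of curves is rational polyhedral by \cite[Theorem 3.7]{kolmor}, and hence
so is its dual $\Nef(X)$. Every nef divisor has a base point free multiple by
\cite[Theorem 3.3]{kolmor}.
\end{proof}

\section{Ramification Theorem}\label{sec:ram}

Throughout this section, $X$ is a simply connected smooth complex projective
variety and $\Phi$ is an int-amplified endomorphism of $X$. For $n\geq1$ we set
\[
\Delta_n=\frac{1}{\deg\Phi^n}\,(\Phi^n)_*R_{\Phi^n}.
\]
(These are the partial sums of the ramification series studied in
\cite[\S3]{yos2}.)

\begin{defn}
An effective $\R$-divisor, possibly zero, is \emph{postcritical} if each of its
components is a component of some $\Delta_n$.
\end{defn}

Since $R_{\Phi^{n+1}}\geq R_{\Phi^n}$, the push-forward of a postcritical divisor
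by $\Phi$ is again postcritical. The goal of this section is the following theorem.

\begin{thm}[{cf.\ \cite[Corollary 1.4]{yos}}]\label{ramthm}
There is an ample postcritical $\Q$-divisor on $X$, and $X$ is of Fano type.
\end{thm}

\subsection{Boundaries}

The first lemma is part of Meng's characterization of int-amplified endomorphisms.

\begin{lem}[{cf.\ \cite[Theorem 1.1]{meng}}]\label{contract}
For every $D\in N^1(X)_\R$, we have $(\Phi^*)^{-n}D\to0$ as $n\to\infty$.
\end{lem}
\begin{proof}
Write $M=(\Phi^*)^{-1}$, and recall that $M$ preserves $\Nef(X)$.
Ampleness is an open condition, so there are an ample $H$ and a number $\lambda>1$
with $\Phi^*H-\lambda H$ ample. Then $\lambda^{-1}H-MH$ is nef.
Consider the norm
\[
\|D\|=\min\{c\geq0\mid cH+D\text{ and }cH-D\text{ are nef}\}.
\]
If $cH\pm D$ are nef, then so are $cMH\pm MD$, and hence so are
$c\lambda^{-1}H\pm MD$. Thus $\|MD\|\leq\lambda^{-1}\|D\|$.
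\end{proof}

The klt property in the next lemma comes from the construction of
\cite[Lemma 1.1]{fg}. On a smooth variety it can be read off from the inequality of
arithmetic and geometric means.

\begin{lem}\label{boundary}
We have $\Delta_n\leq\Delta_{n+1}$, and $K_X+\Delta_n\to0$ in $N^1(X)_\R$.
Each pair $(X,\Delta_n)$ is klt.
\end{lem}
\begin{proof}
Pushing the inequality $R_{\Phi^{n+1}}\geq\Phi^*R_{\Phi^n}$ forward by $\Phi^{n+1}$
gives $\Delta_{n+1}\geq\Delta_n$.
Put $\psi=\Phi^n$ and $d=\deg\psi$.
Applying $\psi_*/d$ to $K_X\sim\psi^*K_X+R_\psi$, we find
$K_X+\Delta_n\equiv(\Phi^*)^{-n}K_X$, which tends to $0$ by Lemma \ref{contract}.

A line bundle on $X$ is trivial near any finite set. So every point has a Zariski
open neighborhood $U$ with nowhere vanishing regular forms of top degree $\omega$
on $U$ and $\eta$ on $\psi^{-1}(U)$.
Write $\psi^*\omega=J\eta$. Then $J$ is an equation of $R_\psi$ on $\psi^{-1}(U)$,
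and its norm $g$ is an equation of $\psi_*R_\psi=d\Delta_n$ on $U$.
Over $\{g\neq0\}$ the map $\psi$ is a covering with $d$ sheets, and there
\[
|g(z)|^{-2/d}=\Bigl(\prod_{\psi(y)=z}|J(y)|^{-2}\Bigr)^{1/d}
\leq\frac1d\sum_{\psi(y)=z}|J(y)|^{-2}.
\]
Let $|\omega|^2$ and $|\eta|^2$ be the associated volume forms.
For a compact set $C\subset U$, a change of variables gives
\[
\int_C|g|^{-2/d}\,|\omega|^2
\leq\frac1d\int_{\psi^{-1}(C)}|J|^{-2}\,|\psi^*\omega|^2
=\frac1d\int_{\psi^{-1}(C)}|\eta|^2<\infty.
\]
By Theorem \ref{classical}(\ref{integrable}), $(X,\Delta_n)$ is klt.
\end{proof}

\begin{lem}\label{adjoint}
Let $A$ be an ample $\R$-divisor and $G$ a postcritical $\R$-divisor.
Then we can write
\[
\varepsilon(A-G)=K_X+\Delta+A',
\]
where $\varepsilon>0$, $\Delta$ is effective, $(X,\Delta)$ is klt, and $A'$ is
ample. If $G$ is a $\Q$-divisor, then $\Delta$ can be taken to be a $\Q$-divisor.
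\end{lem}
\begin{proof}
The $\Delta_n$ increase, so there is a rational $\varepsilon>0$ such that
$\varepsilon G\leq\Delta_n$ for all large $n$.
Fix this $\varepsilon$, and take $n$ so large that, in addition,
$A'=\varepsilon A-(K_X+\Delta_n)$ is ample. This is possible by Lemma
\ref{boundary}.
Put $\Delta=\Delta_n-\varepsilon G$. As $0\leq\Delta\leq\Delta_n$, the pair
$(X,\Delta)$ is klt.
\end{proof}

\subsection{Discriminants}

The next lemma produces postcritical divisors.
Simple connectedness is what forces ramification here, as it does in \cite{my} by
way of a cover by an abelian variety.
Case (i) of the proof resembles the treatment of divisors of Iitaka dimension zero
in \cite[Proposition 6.1]{mz} and \cite[Lemma 5.3]{my}.

\begin{lem}\label{disc}
Let $P$ be a prime divisor on $X$.
There are positive integers $n,c$ and a postcritical prime divisor $E$ such that
$c\,(\Phi^n)_*P-E$ is linearly equivalent to an effective divisor.
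\end{lem}
\begin{proof}
The classes $(\Phi^*)^{-n}P$ are non-zero and tend to $0$, so for large $n$ they do
not belong to the lattice $N^1(X)$.
Fix such an $n$, and put $\psi=\Phi^n$ and $Q=\psi(P)$. Then $P\neq\psi^*Q$.
Since $\psi_*P\geq Q$, it suffices to find $c$ and $E$ with $cQ-E$ linearly
equivalent to an effective divisor.

Let $F\subset F'$ be the extension of function fields given by $\psi$, where $F$
belongs to the target and $F'$ to the source.
By Lemma \ref{cones} we have $\psi^*\psi_*P\equiv(\deg\psi)P$.
By Theorem \ref{classical}(\ref{pic}), there is thus a non-zero $u\in F'$ with
\[
\dv(u)=\psi^*\psi_*P-(\deg\psi)P.
\]
All zeros and poles of $u$ lie over $Q$.

(i) Suppose that $u\in F$.
The divisor of $u$ on the target is a multiple of $Q$, and so it is zero because
$X$ is projective. Hence $\psi^*\psi_*P=(\deg\psi)P$.
This means that $\psi^*Q=eP$, where $e$ is the ramification index of $\psi$ along
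$P$. By the choice of $n$ we have $e\geq2$.
So $Q$ is postcritical, and we take $E=Q$ and $c=1$.

(ii) Suppose that $u\notin F$.
The normalization of the target $X$ in $F(u)$ is a connected finite cover of degree
at least two. It is not \'etale, since $X$ is simply connected.
By Theorem \ref{classical}(\ref{purity}), some prime divisor $E$ of the target
ramifies in $F(u)$. Then $E$ also ramifies in $F'$, so $E$ is postcritical.
If $E=Q$, we again take $c=1$. Assume that $E\neq Q$.

Let $p(T)\in F[T]$ be the monic minimal polynomial of $u$, and let
$\theta\in F^\times$ be its discriminant.
If $Z\neq Q$ is a prime divisor of the target, then $u$ has no pole over $Z$.
Hence $u$ is integral over the discrete valuation ring $\OO_{X,Z}$, and $p$ has
coefficients in $\OO_{X,Z}$. In particular, $\theta$ has no pole other than $Q$.

If $\theta$ were a unit of $\OO_{X,E}$, then $\OO_{X,E}[T]/(p)$ would be finite
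\'etale over $\OO_{X,E}$. It would then be normal, hence equal to the integral
closure of $\OO_{X,E}$ in $F(u)$, and $E$ would not ramify in $F(u)$.
Therefore $\theta$ vanishes along $E$, and $cQ-E+\dv(\theta)\geq0$ for large $c$.
\end{proof}

\subsection{Descent through the faces}\label{subsec:descent}

For $D\in\overline{\Eff}(X)$, put
\[
V(D)=\{B\in N^1(X)_\R\mid
D\pm\varepsilon B\in\overline{\Eff}(X)\text{ for some }\varepsilon>0\},
\]
where both signs are required.
By convexity, $V(D)$ is a linear subspace.
(It is the span of the smallest face of $\overline{\Eff}(X)$ containing $D$.)

\begin{proof}[Proof of Theorem \ref{ramthm}]
Let $S$ be the set of pseudo-effective classes of the form $A-G$, with $A$ an ample
$\R$-divisor and $G$ a postcritical $\R$-divisor. It has the following properties.
\begin{itemize}
\item $S$ is not empty, as it contains the ample classes.
\item $\Phi_*S\subset S$, because $\Phi_*$ preserves ample, pseudo-effective and
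postcritical divisors.
\item Every class in $S$ is represented by an effective $\R$-divisor, by Lemma
\ref{adjoint} and Theorem \ref{nonvan}.
\end{itemize}
Choose $D\in S$ with $\dim V(D)$ minimal. We claim that $D=0$.

Suppose not. By the third property, $D-aP$ is pseudo-effective for some prime
divisor $P$ and some $a>0$.
Take $n$, $c$ and $E$ as in Lemma \ref{disc}, and put $D'=(\Phi^n)_*D\in S$.
Since $(\Phi^n)_*$ is a linear automorphism mapping $\overline{\Eff}(X)$ onto
itself, $\dim V(D')=\dim V(D)$. The class
\[
D'-\frac ac\,E=(\Phi^n)_*(D-aP)+\frac ac\,\bigl(c\,(\Phi^n)_*P-E\bigr)
\]
is pseudo-effective, and so is $D'+\frac acE$. Thus $E\in V(D')$.

The cone $\overline{\Eff}(X)$ is closed and does not contain $-E$. Hence there is a
largest $t>0$ such that $D''=D'-tE$ is pseudo-effective.
As $E$ is postcritical, $D''\in S$.
We have $V(D'')\subset V(D')$ because $D'-D''$ is effective, and $E\notin V(D'')$
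because $t$ is maximal.
So $\dim V(D'')<\dim V(D)$, contrary to the choice of $D$. This proves the claim.

We have shown that $0\in S$, that is, some postcritical $\R$-divisor $G$ is ample.
After a small change of its non-zero coefficients, $G$ is an ample postcritical
$\Q$-divisor.
Lemma \ref{adjoint} with $A=G$ now gives an effective $\Q$-divisor $\Delta$ such
that $(X,\Delta)$ is klt and $-(K_X+\Delta)=A'$ is ample.
\end{proof}

\section{Proof of the main theorem}\label{sec:prf}

It remains to return from $\C$ to $\QQ$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix an embedding $\QQ\subset\C$.
The variety $X_\C$ is smooth and rationally connected, and it has an int-amplified
endomorphism.
By Theorem \ref{classical}, it is simply connected and $\Pic(X_\C)=N^1(X_\C)$.
It is of Fano type by Theorem \ref{ramthm}, so $\Nef(X_\C)$ is generated by
finitely many base point free divisors by Theorem \ref{conebpf}.

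Since $H^1(X,\OO_X)=0$, the Picard scheme of $X$ is \'etale over $\QQ$, and
$\Pic(X)\to\Pic(X_\C)$ is an isomorphism.
A line bundle on $X$ is ample, base point free, or numerically trivial if and only
if its base change is.
Hence $\Pic(X)=N^1(X)$, the two nef cones are identified, and $\Nef(X)$ is
generated by finitely many base point free divisors.
Proposition \ref{height} now gives $\alpha_f(x)=\delta_f$ for every surjective
endomorphism $f$ and every $x\in X(\QQ)$ with Zariski dense $f$-orbit.
\end{proof}

\end{document}
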